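\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\title[Realization in finite topological rank]{Realization of ergodic systems and eigenvalues by minimal Cantor systems of finite topological rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which ergodic systems and which groups of continuous eigenvalues occur together in a strong orbit equivalence class of minimal Cantor systems, and we control the topological rank of the realization. In particular, an ergodic system of rank $r$ has a strictly ergodic model of topological rank at most $r+2$, and this bound is optimal for every $r$. If the system has infinitely many rational eigenvalues, it has a Toeplitz model of topological rank at most $r+1$. Hence every countable subgroup of the circle with infinitely many roots of unity is the group of eigenvalues of a Toeplitz system of topological rank at most two.
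\end{abstract}

\maketitle

\section{Introduction}

By theorems of Dekking \cite{Dek} and Host \cite{Ho}, every eigenvalue of a primitive substitution system is continuous. This fails for linearly recurrent systems and for minimal Cantor systems of finite topological rank. For these classes there are criteria that decide, from a Bratteli-Vershik representation, whether a given number is a continuous or a measurable eigenvalue \cite{CDHM,BDM,DFM2}. Behind these criteria lies an inverse problem. Which pairs of groups of continuous and measurable eigenvalues occur in finite topological rank? More generally, which measure preserving systems occur?

Much is known when the rank is not bounded. Every ergodic system has a strictly ergodic model \cite{Je,Kr}. Ormes \cite{Or} showed that the model can be put in any strong orbit equivalence class compatible with its rational eigenvalues, and Kornfeld and Ormes \cite{KO} treated countable families of measures under orbit equivalence. Almost one-to-one extensions were realized by Furstenberg and Weiss \cite{FW}. Iwanik \cite{Iw} and Downarowicz and Lacroix \cite{DL} showed that any countable group with infinitely many roots of unity is the group of eigenvalues of a Toeplitz subshift. The dimension group restricts the continuous eigenvalues \cite{It,CDP,GHH}, and Sugisaki \cite{Su} realized embeddings of dimension groups by almost one-to-one extensions. These realization theorems do not bound the number of towers.

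In finite rank the known results point the other way. Suppose a Bratteli diagram has boundedly many vertices per level and all towers of a level have the same height. Then all eigenvalues are rational \cite{BDM}, and Durand, Frank and Maass \cite{DFM1} showed that the non continuous ones are few and impose strong conditions on the order of the diagram. This suggests that Toeplitz subshifts of finite topological rank are very special. However, the hypothesis asks for a single diagram with both properties. As noted in \cite{FKY}, this could be stronger than being Toeplitz and of finite topological rank; see also \cite{GLPS}. Symbolic models of rank one systems, and the eigenvalues of the minimal ones, are studied in \cite{AFP,AD}.

Our main result (Theorem \ref{theo:main}) solves the inverse problem. It prescribes at the same time the dimension group, the group of continuous eigenvalues and the isomorphism types of the ergodic measures, subject only to conditions that are necessary. It also bounds the topological rank of the resulting system. Two consequences are finite rank versions of the Jewett-Krieger and Downarowicz-Lacroix theorems. The second shows that the rationality found in \cite{BDM,DFM1} comes from the equal heights: it already fails for Toeplitz subshifts of topological rank two.

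Like Ormes's proof, ours copies long orbit names into a new ordered diagram. To keep the number of vertices bounded we use two kinds of vertices. Those of the first kind are the towers given by the measure theoretical rank. Those of the second kind have small measure and fill the gaps between the towers. They carry the dimension group, and they are ordered with the Steinitz lemma so that the prescribed eigenfunctions become continuous.

Section 2 fixes the definitions. Section 3 states the main theorem and its corollaries. Section 4 contains the technical lemmas and Section 5 the proofs. Section 6 gives examples, including those showing that the bound $r+2$ is optimal.

\section{Basic definitions}

\subsection{Dynamical systems and eigenvalues}
An \emph{ergodic system} $Y=(Y,\nu,S)$ is an invertible ergodic measure preserving transformation of a non atomic standard probability space. We write eigenvalues additively: $E(Y)$ is the group of $\gamma\in\RR$ such that $\exp(2i\pi\gamma)$ is an eigenvalue of $Y$. For a minimal Cantor system $(X,T)$, the group $E(X,T)$ is defined in the same way with continuous eigenfunctions. Both groups contain $\ZZ$.

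Let $\TT=\RR/\ZZ$. For a countable group $\ZZ\subseteq\Gamma\subseteq\RR$, let $\Omega_\Gamma=\Hom(\Gamma/\ZZ,\TT)$ and define $\omega\in\Omega_\Gamma$ by $\omega(\gamma)=\gamma \bmod 1$. The rotation by $\omega$ is minimal and its group of eigenvalues is $\Gamma$. It is a factor of every ergodic system $Y$ with $\Gamma\subseteq E(Y)$. It is an odometer when $\Gamma\subseteq\QQ$ and $\Gamma/\ZZ$ is infinite.

A factor map between minimal systems is \emph{almost one-to-one} if some fibre is a single point. A \emph{Toeplitz system} is a minimal Cantor system that is an almost one-to-one extension of an odometer. The expansive ones are the Toeplitz subshifts \cite{Dow}.

\subsection{Rank of an ergodic system}
A \emph{tower} of base $F$ and height $H$ is a family of disjoint \emph{levels} $F,SF,\dots,S^{H-1}F$. Its \emph{columns} are the orbit segments $y,\dots,S^{H-1}y$ with $y\in F$. The system $Y$ has \emph{rank at most $r$} if the following holds. For every finite partition $\cQ$ and $\varepsilon>0$ there are at most $r$ disjoint towers, and an atom $Q(L)\in\cQ$ for each of their levels $L$, such that
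\begin{equation}\label{eq:rank}
\sum_L\nu(L\cap Q(L))>1-\varepsilon .
\end{equation}
The least such $r$ is $\rk(Y)\in\NN\cup\{\infty\}$; see \cite{Fe}.

The towers can be taken higher than any given $H_1$. Indeed, refine $\cQ$ into atoms of measure less than $\varepsilon/(rH_1)$ and discard the short towers. If $\rk(Y)=\infty$, the Rokhlin lemma still gives finitely many arbitrarily high towers satisfying \eqref{eq:rank}.

If $|f|\le 1$ and $\mathsf A_Nf=\frac1N\sum_{s<N}f\circ S^s$, then for $0\le t\le H$
\begin{equation}\label{eq:column}
\Big|\sum_{s<t}f(S^sy)\Big|\le \sum_{s<H}|\mathsf A_Nf|(S^sy)+2N .
\end{equation}
With the mean ergodic theorem, this shows that most columns of high towers have nearly correct averages.

\subsection{Bratteli-Vershik representations}
We use the theory of \cite{HPS} with the conventions of \cite{DFM1}. A Bratteli diagram has finite vertex sets $V_m$. The $V_m\times V_{m'}$ matrix $P_{m,m'}$ counts the paths between levels $m<m'$, and the row vector $h_m$ counts the paths from the root. An order is given by assigning to each vertex of $V_{m+1}$ a word over $V_m$, which lists its incoming edges.

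Suppose that the matrices are positive, that the path space is infinite, and that at each level all words begin and end with one fixed letter. Then the Vershik map is a minimal Cantor system. The paths from the root to $a\in V_m$, taken in increasing order, define the levels of a clopen tower of height $h_m(a)$. These towers generate the topology.

Every minimal Cantor system is conjugate to a Vershik map on a diagram with positive matrices. Its \emph{topological rank} is the least possible value of $\sup_m\#V_m$. A system of finite topological rank is a subshift or an odometer \cite{DM}.

For a column vector $c\in\RR^{V_m}$ put
$$|c|=h_mc,\qquad \|c\|=\sum_a h_m(a)|c(a)| .$$
We call $|c|$ the \emph{length} of $c$. The matrices $P_{m,m'}$ preserve length and do not increase the norm.

An invariant probability measure $\mu$ gives the column vector $\mu_m$ of the measures of the bases of the towers. It is positive, has length $1$, and satisfies $\mu_m=P_{m,m'}\mu_{m'}$. Let $\Delta_m$ be the compact convex set of all these vectors. For $a\in V_{m'}$, let $e_a$ be the corresponding basis vector. Then $f_a=P_{m,m'}e_a/h_{m'}(a)$ lists the frequencies of the bases of level $m$ along the tower $a$. As $m'\to\infty$:
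\begin{itemize}
\item[(B1)] $\min_a h_{m'}(a)\to\infty$ and $\max_a\operatorname{dist}(f_a,\Delta_m)\to0$;
\item[(B2)] if $\mu$ is ergodic and $\zeta>0$, the total $\mu$-measure of the towers $a$ with $\|f_a-\mu_m\|<\zeta$ tends to $1$.
\end{itemize}
The first fact holds because averages along long orbit segments accumulate only on invariant measures. The second follows from \eqref{eq:column}.

\subsection{Dimension groups}
The \emph{dimension group} $K(X,T)$ is the ordered group of classes of functions in $C(X,\ZZ)$ modulo coboundaries, with unit $u=[1]$. It is the inductive limit of the groups of row vectors $\ZZ^{V_m}$ under $g\mapsto gP_{m,m'}$, and $h_m$ represents $u$. Invariant measures correspond to its traces, by $\mu([g])=g\mu_m$ \cite{HPS}.

Isomorphisms of dimension groups are required to preserve the order and the unit. They identify the invariant measures of the two systems. Two systems are strongly orbit equivalent if and only if their dimension groups are isomorphic \cite{GPS}.

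\section{Realization in finite topological rank}

We say that a group $\ZZ\subseteq\Gamma\subseteq\RR$ is \emph{admissible} for $(X,T)$ if there is a homomorphism $\Theta:\Gamma\to K(X,T)$ such that
\begin{itemize}
\item $\Theta(1)=u$;
\item $\mu(\Theta(\gamma))=\gamma$ for all $\gamma\in\Gamma$ and all invariant probability measures $\mu$;
\item $K(X,T)/\Theta(\Gamma)$ is torsion free.
\end{itemize}
Such a $\Theta$ is injective, so $\Gamma$ is countable. The definition is modelled on the restrictions found in \cite{CDP,GHH}.

\begin{theo}\label{theo:main}
Let $(X,T)$ be a minimal Cantor system of topological rank $d\in\NN\cup\{\infty\}$. Let $(\mu_i)_{i\in I}$ be a finite or countable, possibly empty, family of distinct ergodic measures of $(X,T)$. Let $(Y_i)_{i\in I}$ be ergodic systems and let $\ZZ\subseteq\Gamma\subseteq\RR$ be a group. The following are equivalent.
\begin{enumerate}
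\item There are a minimal Cantor system $(X',T')$ with $E(X',T')=\Gamma$ and an isomorphism $K(X,T)\to K(X',T')$ such that, for each $i$, the measure $\mu_i'$ corresponding to $\mu_i$ makes $(X',\mu_i',T')$ isomorphic to $Y_i$.
\item $\Gamma$ is admissible for $(X,T)$, and $\Gamma\subseteq E(Y_i)$ for each $i$.
\end{enumerate}
Every system as in (1) has topological rank at least $\sum_i\rk(Y_i)$. If (2) holds, $(X',T')$ can be chosen with both of the following properties.
\begin{itemize}
\item[(a)] Its topological rank is at most $2d+\sum_i\rk(Y_i)$, and at most $d+\sum_i\rk(Y_i)$ if $\Gamma\subseteq\QQ$.
\item[(b)] If $\Gamma/\ZZ$ is infinite, it is an almost one-to-one extension of $\Omega_\Gamma$.
\end{itemize}
\end{theo}

The implication from (1) to (2) and the lower bound are known \cite{GHH,BKMS}. Without the bounds in (a), the case of one measure and rational $\Gamma$ is close to \cite{Or}, and the case $I=\emptyset$ is close to \cite{Su}. The new content is the simultaneous realization and the bounds on the rank.

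The first corollary shows that the measure theoretical and topological ranks differ by at most two, once the model is well chosen.

\begin{coro}\label{coro:JK}
An ergodic system is isomorphic to a minimal Cantor system of finite topological rank, with one of its ergodic measures, if and only if it has finite rank. A system of rank $r$ is isomorphic to a strictly ergodic, topologically weakly mixing subshift of topological rank at most $r+2$.
\end{coro}

The bound cannot be improved for any $r$ (Theorem \ref{theo:sharp}). For Toeplitz systems one vertex can be saved.

\begin{coro}\label{coro:toeplitz}
An ergodic system is isomorphic to a Toeplitz system of finite topological rank, with one of its ergodic measures, if and only if it has finite rank and infinitely many rational eigenvalues modulo $1$.

More precisely, let $Y_1,\dots,Y_k$ be ergodic systems with a common odometer factor. This odometer is the maximal equicontinuous factor of a Toeplitz system of topological rank at most $k+\sum_i\rk(Y_i)$ that has exactly $k$ ergodic measures, isomorphic to $Y_1,\dots,Y_k$.

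In particular, every countable subgroup of the circle with infinitely many roots of unity is the group of measurable eigenvalues of a strictly ergodic Toeplitz system of topological rank at most two.
\end{coro}

The last corollary describes all pairs of groups of eigenvalues.

\begin{coro}\label{coro:pairs}
Let $\ZZ\subseteq\Gamma\subseteq\Lambda\subseteq\RR$ be countable groups. There is a minimal Cantor system of finite topological rank whose continuous eigenvalues form $\Gamma$, and whose eigenvalues for some ergodic measure form $\Lambda$, if and only if $\Gamma$ has finite rational rank. The system can be taken uniquely ergodic.
\end{coro}

We do not know whether the factor $2$ in (a) is needed, nor whether $r+1$ is optimal for Toeplitz models when $r\ge2$.

\section{Main technical lemmas}

In this section we fix $(X,T)$, a representation with positive matrices, and an admissible group $\Gamma$ with its map $\Theta$. We write $\Omega=\Omega_\Gamma$. We use two classical facts.

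\smallskip
\emph{Rounding.} For an integer matrix $A$ with $N$ columns there is a constant $C$ such that every $x\in\RR^N$ with $Ax\in A\ZZ^N$ is within distance $C$ of an integer vector with the same image. This holds because $\ker A$ is spanned by integer vectors.

\emph{Steinitz lemma} \cite{GS}. In a normed space of dimension $b$, finitely many vectors of norm at most $\eta$ with sum zero can be ordered so that all partial sums have norm at most $b\eta$.

\subsection{Eigenvalues at a finite level}
A \emph{frame} $(m,\Gamma',g)$ consists of a level $m$, a finitely generated group $\ZZ\subseteq\Gamma'\subseteq\Gamma$ and a homomorphism $g:\Gamma'\to\ZZ^{V_m}$ with three properties: $g(\gamma)$ represents $\Theta(\gamma)$, $g(1)=h_m$, and $g(\Gamma')$ is a direct summand. A frame $(m',\Gamma'',g')$ \emph{extends} it if $m'>m$, $\Gamma''\supseteq\Gamma'$ and $g'(\gamma)=g(\gamma)P_{m,m'}$ on $\Gamma'$.

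\begin{lemm}\label{lemm:frame}
Let $G\subset\Gamma$ be finite. At every large enough level there is a frame whose group contains $G$. It can be chosen to extend a given frame.
\end{lemm}

\begin{proof}
The group $\Gamma_1$ generated by $1$, $G$ and the given $\Gamma'$ is free of finite rank. So $\Theta|_{\Gamma_1}$ lifts to a homomorphism into $\ZZ^{V_{m'}}$ for large $m'$. For larger $m'$ the lift sends $1$ to $h_{m'}$ and agrees with $gP_{m,m'}$ on $\Gamma'$.

Let $Q$ be the group of vectors of $\ZZ^{V_{m'}}$ having a nonzero multiple in the image of the lift. It is a direct summand. It maps injectively to $K(X,T)$, and it maps into $\Theta(\Gamma)$ because the cokernel of $\Theta$ is torsion free. Take for $\Gamma''$ the subgroup of $\Gamma$ corresponding to $Q$.
\end{proof}

Fix a frame and a finite generating set $G$ of $\Gamma'$. Let
$$W=\{w\in\Hom(\Gamma',\RR);\ w(1)=0\},\qquad \|w\|=\max_{\gamma\in G}|w(\gamma)| .$$
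The \emph{error} $\err(c)\in W$ and the \emph{class} $\cl(c)$ of a column vector $c\in\RR^{V_m}$ are
$$\err(c)(\gamma)=\gamma|c|-g(\gamma)c,\qquad \cl(c)=(|c|,\err(c)).$$
Vectors of $\Delta_m$ have error zero. Since $g(\Gamma')$ is a direct summand,
$$\cl(\ZZ^{V_m})=\cL:=\{(t,w)\in\ZZ\times W;\ w(\gamma)=t\gamma \bmod 1\text{ for all }\gamma\in\Gamma'\}.$$
The map $(t,w)\mapsto(\gamma\mapsto t\gamma-w(\gamma))$ identifies $\RR\times W$ with $\Hom(\Gamma',\RR)$ and $\cL$ with $\Hom(\Gamma',\ZZ)$. So $\cl$ is onto $\RR\times W$, and rounding applies to it. This gives a constant $C$, depending only on the frame and on $G$, with the following property.
\begin{itemize}
\item[(F1)] If $|v|=1$, $\err(v)=0$, $(t,w)\in\cL$ and $\|w\|\le1$, there is $c\in\ZZ^{V_m}$ with $\cl(c)=(t,w)$ and $\|c-tv\|\le C$.
\end{itemize}

For $z\in\Omega$ define
$$\rho(z)=\min\{\|w\|;\ w\in W,\ w(\gamma)=z(\gamma)\bmod 1\text{ for all }\gamma\in\Gamma'\}\in[0,\infty],$$
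and put $\rho(t)=\rho(t\omega)$ for $t\in\ZZ$. The function $\rho$ is symmetric and subadditive, and $\rho(t)\le\eta$ means that $(t,w)\in\cL$ for some $\|w\|\le\eta$.

The space $W$ is the Lie algebra of the compact Lie group $\Hom(\Gamma'/\ZZ,\TT)$. Hence $\{\rho\le\eta\}$ is a closed neighbourhood of $0$ in $\Omega$. By minimality of the rotation we also get:
\begin{itemize}
\item[(F2)] For each nonempty open $O\subseteq W$, the integers $t$ with $(t,w)\in\cL$ for some $w\in O$ form a set with bounded gaps.
\end{itemize}

\subsection{Choosing the spacers}

\begin{lemm}\label{lemm:spacers}
Given a frame and $0<\eta\le1$, there is a finite set $\Sigma$ of nonzero nonnegative integer vectors, each with error of norm at most $\eta$, that generates the group $\ZZ^{V_m}$ and spans a cone containing $\Delta_m$ in its interior.

If $\Gamma\subseteq\QQ$, one can take $\#\Sigma=\#V_m$. If there are finitely many ergodic measures and their vectors $\mu_m$ are linearly independent, one can take $\#\Sigma\le2\#V_m$.
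\end{lemm}

\begin{proof}
If $W=0$, in particular if $\Gamma\subseteq\QQ$, take the standard basis. Otherwise let $b=\dim W$ and $U=\ker\err$.

Choose positive vectors $v_1,\dots,v_k$ spanning $U$ whose cone contains $\Delta_m$. Under the last hypothesis of the lemma, take a basis of $U$ containing the ergodic vectors, so that $k+b=\#V_m$. Subtract a small multiple of $\sum_jv_j$ from each $v_j$ and normalize to $|v_j|=1$. Now every point of $\Delta_m$ is a combination of the $v_j$ with strictly positive coefficients.

Choose affinely independent $w_0,\dots,w_b\in W$ of norm less than $\eta$ and with sum zero. Using a complement of $U$, identify $\RR^{V_m}$ with $U\times W$ so that $\err$ is the second projection. The cone spanned by the $k+b$ vectors
$$(v_1,w_0),\dots,(v_1,w_b),\ (v_2,0),\dots,(v_k,0)$$
contains the compact set $\Delta_m$ in its interior. This persists under small perturbations of the vectors.

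Let $(v,w)$ be one of them. By (F2) and (F1), for every large $N$ there is an integer vector at bounded distance from $Nv$ whose error is as close to $w$ as we wish. It is positive for large $N$. After dividing the $U$-coordinate by $N$, it is close to $(v,w)$. So the cone of these $k+b$ integer vectors contains $\Delta_m$ in its interior.

They generate a subgroup containing $q\ZZ^{V_m}$ for some $q\ge1$. By (F2) the errors of $q\ZZ^{V_m}$ are dense in $W$, so each coset $e_a+q\ZZ^{V_m}$ contains a vector of small error. Add to it $q$ times an integer vector of very small error near $Nv_1$, with $N$ large. The result is positive and has error of norm at most $\eta$. Adjoin one such vector for each $a\in V_m$.
\end{proof}

We regard $\Sigma$ as an alphabet of \emph{spacers}. The length, error and class of $s\in\RR^\Sigma$ are those of $\sum_\sigma s(\sigma)\sigma$. The same terms apply to a word, through its vector of letter counts. Call $s$ \emph{$\kappa$-positive} if $s(\sigma)\ge\kappa|s|>0$ for all $\sigma$. This property is stable under sums.

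A compact neighbourhood of $\Delta_m$ lies in the interior of the cone of $\Sigma$. By compactness and rounding, there are $\kappa,\zeta>0$ such that:
\begin{itemize}
\item[(F3)] If $N$ is large, $y\in\ZZ^{V_m}$ and $\operatorname{dist}(y/N,\Delta_m)<\zeta$, then $y=\sum_\sigma s(\sigma)\sigma$ for some $\kappa$-positive $s\in\ZZ^\Sigma$.
\end{itemize}

\subsection{Filling the gaps}
The next lemma fills many gaps at once with an exactly prescribed stock of spacers.

\begin{lemm}\label{lemm:gaps}
Let $\eta\le1/5$, let $\Sigma$ be as in Lemma \ref{lemm:spacers}, and fix $o\in\Sigma$ and $\kappa>0$. There is an integer $\ell\ge 1$ with the following property. Let $s\in\ZZ^\Sigma$ be $\kappa$-positive and suppose that
$$\cl(s)=\sum_{k=1}^N(t_k,w_k),\qquad (t_k,w_k)\in\cL,\quad t_k\ge\ell,\quad\|w_k\|\le5\eta .$$
Then there are words over $\Sigma$ of classes $(t_1,w_1),\dots,(t_N,w_N)$ such that
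\begin{enumerate}
\item together they contain each letter $\sigma$ exactly $s(\sigma)$ times;
\item each of them begins and ends with $o$;
\item all their prefixes have error of norm at most $(\dim W+8)\eta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Use the supremum norm on $\RR^\Sigma$. Let $\phi:W\to\RR^\Sigma$ be linear with $\cl(\phi(w))=(0,w)$, and put
$$x_k=\frac{t_k}{|s|}\,s+\phi\Big(w_k-\frac{t_k}{|s|}\err(s)\Big).$$
Then $\cl(x_k)=(t_k,w_k)$ and $\sum_kx_k=s$. Since $\|\err(s)\|\le N\le|s|/\ell$, the second term has norm at most $2\|\phi\|t_k/\ell$.

We have $\cl(\ZZ^\Sigma)=\cL$. So each partial sum $x_1+\dots+x_k$ can be rounded to an integer vector of the same class, at distance at most a constant $C'$. Keep the empty sum equal to $0$ and the full sum equal to $s$. The successive differences $s_k$ have classes $(t_k,w_k)$ and sum $s$. If $\ell$ is large,
$$s_k(\sigma)\ge t_k\big(\kappa-2\|\phi\|/\ell\big)-2C'\ge 2\quad\text{for all }\sigma .$$

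It remains to order the letters counted by $s_k$. Put one $o$ at each end. The errors of the remaining letters have a sum $w$ with $\|w\|\le7\eta$. Adjoin seven copies of $-w/7$, apply the Steinitz lemma, and delete these copies again. The partial sums now have norm at most $(\dim W+7)\eta$, which gives (3).
\end{proof}

\subsection{Towers adapted to the eigenvalues}

\begin{lemm}\label{lemm:towers}
Fix a frame, an ergodic system $Y$ and a factor map $\pi:Y\to\Omega$. Let $\cQ$ be a finite partition, $0<\eta,\varepsilon<1$ and $\ell,H_0\in\NN$. There are finitely many sets $F_j$ of positive measure, at most $\rk(Y)$ in number, and integers $H_j\ge H_0$ such that:
\begin{enumerate}
\item the sets $S^tF_j$, for all $j$ and $0\le t<H_j+\ell$, are disjoint, and $\sum_jH_j\nu(F_j)>1-\varepsilon$;
\item $\rho(H_j)\le\eta$, and $\rho(\pi(y))\le\eta$ for all $y\in F_j$;
\item the $\cQ$-names of length $H_j$ of any two points of $F_j$ differ in at most $\varepsilon H_j$ places;
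\item if $y\in F_j$, $0\le N\le H_j$ and $Q$ is a union of atoms of $\cQ$, then
$$\big|\#\{0\le t<N;\ S^ty\in Q\}-N\nu(Q)\big|\le\varepsilon H_j .$$
\end{enumerate}
\end{lemm}

\begin{proof}
Refine $\cQ$ so that $\rho(\pi(y)-\pi(y'))<\eta/2$ whenever $y$ and $y'$ lie in the same atom. Let $\varepsilon'=\varepsilon/10$. Choose $N_0$ such that
$$\Phi=\sum_{Q\in\cQ}|\mathsf A_{N_0}1_Q-\nu(Q)|$$
has integral less than $\varepsilon'^2$. Choose $R$ such that, for every $z\in\Omega$, any $R$ consecutive integers include some $t$ with $\rho(z+t\omega)<\eta/2$.

Take towers satisfying \eqref{eq:rank} with $\varepsilon'^2$ in place of $\varepsilon$, and with heights much larger than $(H_0+N_0+R+\ell)/\varepsilon'$. Remove the columns in which a proportion greater than $\varepsilon'$ of the points miss the atom assigned to their level. Also remove the columns on which the average of $\Phi$ exceeds $\varepsilon'$. By Markov's inequality we lose measure at most $2\varepsilon'$. Discard the towers that have become null.

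Two remaining columns of one tower have names that differ in a proportion at most $2\varepsilon'$ of the places. In particular they visit the same atom at some common level. Hence their base points satisfy $\rho(\pi(y)-\pi(y'))<\eta/2$. By the choice of $R$, we can raise each base by fewer than $R$ levels so that $\rho\circ\pi\le\eta$ on the new base.

Finally replace each original height $H$ by an integer $H_j\in[H-\ell-2R,H-\ell-R]$ with $\rho(H_j)\le\eta$. Properties (1), (2) and (3) follow, and (4) follows from \eqref{eq:column}.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

\subsection{Proof that the conditions are necessary}
We recall the argument, which is in \cite{GHH}. Assume (1). Clearly $\Gamma\subseteq E(Y_i)$.

Since $X'$ is a Cantor set, a continuous eigenfunction of modulus one for $\gamma\in\Gamma$ can be written as $\exp(2i\pi F)$ with $F$ real and continuous. The function $\gamma+F-F\circ T'$ is integer valued. Its class $\Theta(\gamma)$ does not depend on the choices and is additive in $\gamma$. It has integral $\gamma$ for every invariant measure, and $\Theta(1)=u$.

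Suppose that $N[f]=\Theta(\gamma)$ with $N\ge1$. Then $f=\gamma/N+F'-F'\circ T'$ for some real continuous $F'$. Hence $\gamma/N\in\Gamma$ and $[f]=\Theta(\gamma/N)$. So $\Gamma$ is admissible.

For the lower bound we use \cite[Theorem 3.3]{BKMS}, in the form recalled in \cite[Section 2]{DFM1}. After telescoping a diagram of finite rank, each ergodic measure $\mu$ has a set $I_\mu$ of vertices outside which the towers have $\mu$-measure tending to zero, and these sets are pairwise disjoint. The towers generate, so the rank of $\mu$ is at most $\#I_\mu$. Summing over $\mu$ gives the bound.

\subsection{Construction of the new diagram}
Assume (2), and use a representation of $(X,T)$ with positive matrices and $\#V_m\le d$. Write $Y_i=(Y_i,\nu_i,S_i)$. Fix factor maps $\pi_i:Y_i\to\Omega$, and for each $i$ an increasing sequence of finite partitions $\cQ_{i,n}$ that separates points. Let $I_n$ be increasing finite sets with union $I$. Put $\delta_n=2^{-n-2}$ and $\eta_0=1$.

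\subsubsection{The vertices}
Stage $n\ge1$ consists of the following choices, made in this order.

\smallskip
(S1) Choose a frame $(m_n,\Gamma_n,g_n)$ extending the preceding one, and a generating set $G_n\supseteq G_{n-1}$, in such a way that $\bigcup_nG_n=\Gamma$. Objects attached to this frame get the index $n$. Note that $\rho_n\le\rho_{n+1}$.

Take $m_n$ so large that the vectors $\mu_{i,m_n}$, $i\in I_n$, are distinct. If $d<\infty$ there are finitely many ergodic measures, and we also require their vectors to be linearly independent. Put $A_n=\dim W_n+11$ and choose $\eta_n>0$ with
\begin{equation}\label{eq:eta}
(A_n+1)\eta_n\le\eta_{n-1}/2 .
\end{equation}

(S2) Choose $\Sigma_n$ by Lemma \ref{lemm:spacers} for $\eta_n$, and a letter $o_n\in\Sigma_n$. Let $\kappa_n,\zeta_n$ be given by (F3) and $\ell_n$ by Lemma \ref{lemm:gaps}. Choose $R_n$ such that any $R_n$ consecutive integers include some $t$ with $\rho_n(t)\le\eta_n$.

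(S3) Choose $0<\varepsilon_n\le\min(\delta_n,\delta_n\zeta_n/4)$. For each $i\in I_n$ apply Lemma \ref{lemm:towers} to $Y_i$ with $\eta_n$, $\varepsilon_n$ and $\ell_n$. Use a partition that refines $\cQ_{i,n}$ and, if $i\in I_{n-1}$, the partition of $Y_i$ into the levels of stage $n-1$ and their complement. We obtain towers $(F_j,H_j)$ indexed by a set $J_{n,i}$. Fix a reference point $y_j\in F_j$.

Take the heights so large that $H_j\ge4(\ell_n+R_n)/\delta_n$ and that (F1) gives nonnegative vectors $c_j\in\ZZ^{V_{m_n}}$ with
\begin{equation}\label{eq:content}
|c_j|=H_j,\qquad\|\err_n(c_j)\|\le\eta_n,\qquad\|c_j/H_j-\mu_{i,m_n}\|\le\varepsilon_n .
\end{equation}

The vertex set of level $n$ of the new diagram is the disjoint union
$$\cA_n=\Sigma_n\sqcup\bigsqcup_{i\in I_n}J_{n,i}.$$
The elements of the sets $J_{n,i}$ are called \emph{main letters}. Each letter $a$ has a \emph{content} $c_a\in\ZZ^{V_{m_n}}$, where a spacer is its own content. Lengths, errors and classes of letters and words are those of their contents. Let $C_n$ be the $V_{m_n}\times\cA_n$ matrix whose columns are the contents. Join the root to each $a\in\cA_1$ by $|c_a|$ edges.

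We now link stage $n$ to stage $n+1$. This puts further requirements on stage $n+1$, all of the form: $G_{n+1}$ and $m_{n+1}$ are large, and then $\eta_{n+1}$ and $\varepsilon_{n+1}$ are small. Until the end of this subsection we drop the index $n$ from the data of stage $n$ and write $m'=m_{n+1}$. The symbol $o(1)$ denotes a quantity that these requirements make as small as we wish, stage $n$ being fixed.

\subsubsection{The number of edges}
We define a positive integer $\cA_n\times V_{m'}$ matrix $L_n$ such that
\begin{equation}\label{eq:intertwine}
C_nL_n=P_{m,m'} .
\end{equation}

Fix $0<\zeta'\le\delta\zeta/4$ such that the balls of radius $\zeta'$ around the vectors $\mu_{i,m}$, $i\in I_n$, are disjoint. Say that $a\in V_{m'}$ has \emph{type $i$} if $\|f_a-\mu_{i,m}\|<\zeta'$. For $j\in J_{n,i}$ put
$$L_n(j,a)=\begin{cases}\lfloor(1-\delta)\nu_i(F_j)h_{m'}(a)\rfloor+1&\text{if $a$ has type $i$},\\ 1&\text{otherwise.}\end{cases}$$
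Let $x_a=P_{m,m'}e_a-\sum_jL_n(j,a)c_j$, where the sum runs over all main letters.

If $a$ has no type, then $x_a/h_{m'}(a)$ is within $o(1)$ of $\Delta_m$ by (B1). Suppose that $a$ has type $i$. By \eqref{eq:content} and Lemma \ref{lemm:towers}(1), the vector $\sum_{j\in J_{n,i}}\nu_i(F_j)c_j$ is within $2\varepsilon$ of $\mu_{i,m}$. Hence
$$\|x_a/h_{m'}(a)-\delta\mu_{i,m}\|\le\zeta'+2\varepsilon+o(1)<\delta\zeta .$$
In both cases (F3) writes $x_a$ as a $\kappa$-positive integer combination of spacers. Its coefficients complete the column $a$ of $L_n$, and \eqref{eq:intertwine} holds.

For every nonzero nonnegative integer vector $c$, the spacer part of $L_nc$ is $\kappa$-positive. Moreover, for large $m'$,
\begin{equation}\label{eq:room}
\sum_{j\text{ main}}H_j\,(L_nc)(j)\le(1-\delta/2)|c| .
\end{equation}
Let $j'\in J_{n+1,i}$ with $i\in I_n$. By (B2) and \eqref{eq:content} at stage $n+1$, for every main letter $j$ of stage $n$,
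\begin{equation}\label{eq:counts}
\frac{(L_nc_{j'})(j)}{H_{j'}}=\begin{cases}(1-\delta)\nu_i(F_j)+o(1)&\text{if }j\in J_{n,i},\\ o(1)&\text{otherwise.}\end{cases}
\end{equation}

The incidence matrix between $\cA_n$ and $\cA_{n+1}$ will be $L_nC_{n+1}$. So fix a letter of $\cA_{n+1}$, with content $c$ and length $H=|c|$. We must arrange the letters counted by $L_nc$ into a word. By \eqref{eq:intertwine} this word has length $H$. Its error is the restriction of $\err_{n+1}(c)$ to $\Gamma_n$, because the frames extend each other. This error has norm at most $\eta_{n+1}$.

\subsubsection{Markers}
Let $H_{\max}$ be the largest length of a main letter of stage $n$, or $0$ if there is none. Fix an integer $D=D_n\ge20(H_{\max}+\ell+R)/\delta$. We define a set of \emph{markers} in $[0,H]$.

If $\Gamma/\ZZ$ is infinite, the markers are the integers $t\in[0,H]$ with
\begin{equation}\label{eq:markers}
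\rho_{n+1}(t)\le(A_{n+1}+1)\eta_{n+1} .
\end{equation}
We require that, for each $0<t<D$, the set $G_{n+1}$ contains some $\gamma$ with $t\gamma\notin\ZZ$. Then, for small $\eta_{n+1}$, distinct markers are at distance at least $D$.

If $\Gamma=p^{-1}\ZZ$, the markers are $0$, $pD$, $2pD+p$ and $H$. We take $m'$ so large that $H\ge4pD$.

In both cases $0$ and $H$ are markers, the markers are at mutual distance at least $D$, and they satisfy $\rho(t)\le\eta$. There are at most $2H/D$ of them.

\subsubsection{Placing the main letters}
A \emph{pattern} is a family of intervals $[t,t+H_j]\subset[0,H]$, labelled by main letters $j$, such that:
\begin{itemize}
\item each $j$ occurs exactly $(L_nc)(j)$ times;
\item each left endpoint $t$ is an integer with $\rho(t)\le2\eta$;
\item the intervals are at distance at least $\ell$ from each other and from the markers.
\end{itemize}

Suppose that some intervals have been placed inside $[0,N]$ in accordance with the last two rules, and that no letter is used too often. We claim that they extend to a pattern if the missing intervals have total length
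\begin{equation}\label{eq:greedy}
H_{\rm miss}\le H-N-\delta H/2 .
\end{equation}

To see this, start with a cursor at $v=N$. To place a letter $j$, take the first $t\ge v+\ell$ with $\rho(t)\le\eta$. If no marker lies in $(t-\ell,t+H_j+\ell)$, place the interval and move the cursor to $t+H_j$. Otherwise move the cursor to such a marker and try again. Each interval advances the cursor by at most $H_j+\ell+R\le(1+\delta/4)H_j$. Each marker is used at most once and advances it by at most $H_{\max}+2\ell+R$. The total advance is at most
$$H_{\rm miss}+\delta H/4+\delta H/5<H-N .$$
So all the intervals lie in $[0,H]$, which proves the claim.

By \eqref{eq:room}, the claim applies with $N=0$ and no initial intervals. We use the resulting pattern for the letters of $\Sigma_{n+1}$, and for those of $J_{n+1,i}$ with $i\notin I_n$.

Now let the letter be $j'\in J_{n+1,i}$ with $i\in I_n$. Here we copy most of the column of $y=y_{j'}$. Let $N=\lfloor(1-2\delta)H\rfloor$. For each $0\le t<N$ with $S_i^ty\in F_j$ and $j\in J_{n,i}$, take the interval $[t,t+H_j]$ with label $j$. By Lemma \ref{lemm:towers}(1) these intervals are at mutual distance at least $\ell$. By Lemma \ref{lemm:towers}(2) at both stages,
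$$\rho(t)=\rho\big(\pi_i(S_i^ty)-\pi_i(y)\big)\le\eta_n+\eta_{n+1}\le2\eta .$$
By Lemma \ref{lemm:towers}(4), the label $j$ occurs $((1-2\delta)\nu_i(F_j)+o(1))H$ times. By \eqref{eq:counts} this is less than $(L_nc)(j)$.

Discard the intervals that are not contained in $[0,N]$ or are at distance less than $\ell$ from a marker. We discard at most two per marker and one more, so we lose length at most $5HH_{\max}/D\le\delta H/4$. Call the remaining intervals \emph{copied}.

Let $\theta=\sum_{j\in J_{n,i}}H_j\nu_i(F_j)\in(1-\delta,1]$. The copied intervals have total length at least
\begin{equation}\label{eq:copied}
\big((1-2\delta)\theta-\delta/4-o(1)\big)H\ge(1-4\delta)H .
\end{equation}
Comparing the left side with \eqref{eq:counts} gives
$$H_{\rm miss}\le(\delta\theta+\delta/4+o(1))H\le3\delta H/2 .$$
So \eqref{eq:greedy} holds, and the copied intervals extend to a pattern.

\subsubsection{Placing the spacers}
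To each marker and each left endpoint $t$ of the pattern attach $w_t\in W$ with $(t,w_t)\in\cL$ and $\|w_t\|\le2\eta$. Take $w_0=0$, and take for $w_H$ the error of $P_{m,m'}c$. To the right endpoint of an interval $[t,t+H_j]$ attach $w_t+\err(c_j)$, which has norm at most $3\eta$.

The intervals and the markers cut the rest of $[0,H]$ into gaps $[t,t']$ of length at least $\ell$. Give such a gap the class $(t'-t,w_{t'}-w_t)\in\cL$. Its error has norm at most $5\eta$. The classes of the gaps and of the main letters add up to $(H,w_H)$. By \eqref{eq:intertwine}, the classes of the gaps therefore add up to the class of the spacer part of $L_nc$. So Lemma \ref{lemm:gaps} fills all the gaps, using exactly these spacers.

Reading $[0,H]$ from left to right gives the required word over $\cA_n$. It has the following properties.
\begin{itemize}
\item[(W1)] Its vector of letter counts is $L_nc$, and it begins and ends with $o_n$.
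\item[(W2)] The length $t$ of each prefix satisfies $\rho_n(t)\le A_n\eta_n$.
\item[(W3)] A letter $o_n$ starts at each marker $t<H$.
\item[(W4)] Each copied interval is occupied by its label.
\end{itemize}
For (W2), note that the prefix ending at the start of a gap has error of norm at most $3\eta$, and use Lemma \ref{lemm:gaps}(3). This completes the construction.

\subsection{Proof that the conditions are sufficient}

\subsubsection{Dimension group and rank}
The matrices $L_nC_{n+1}$ are positive. By (W1) the ordered diagram defines a minimal Cantor system $(X',T')$. The tower of $a\in\cA_n$ has height $|c_a|$.

By \eqref{eq:intertwine}, the positive maps $g\mapsto gC_n$ and $g\mapsto gL_n$ intertwine the two inductive systems and preserve the units. They give an isomorphism $K(X,T)\to K(X',T')$. An invariant measure of $X'$ with vectors $\mu'_n$ corresponds to the measure of $X$ with vectors $C_n\mu'_n$ at the levels $m_n$.

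Finally, $\#\cA_n\le\#\Sigma_n+\sum_i\rk(Y_i)$. With Lemma \ref{lemm:spacers} this gives (a).

\subsubsection{Continuous eigenvalues}
For $x\in X'$ let $u_n(x)$ be the position of $x$ in its tower of level $n$, counted from $0$ at the bottom. The difference $u_{n+1}(x)-u_n(x)$ is the length of a prefix of a word over $\cA_n$. By (W2), the monotonicity of $\rho_n$ in $n$, and \eqref{eq:eta},
\begin{equation}\label{eq:cauchy}
\rho_n(u_N(x)-u_n(x))\le\sum_{k\ge n}A_k\eta_k\le(A_n+1)\eta_n\qquad\text{for all }N>n .
\end{equation}
Hence $u_n(x)\omega$ converges uniformly to a continuous map $\pi':X'\to\Omega$. If $x$ is not the maximal path, then $u_n(T'x)=u_n(x)+1$ for large $n$. So $\pi'\circ T'=\pi'+\omega$ everywhere, by continuity. Thus $\Gamma\subseteq E(X',T')$.

Suppose that $\Gamma/\ZZ$ is infinite and that $\pi'(x)=0$. Letting $N\to\infty$ in \eqref{eq:cauchy} shows that $u_{n+1}(x)$ satisfies \eqref{eq:markers}, so it is a marker. By (W3), $x$ lies in the bottom level of the tower $o_n$. This holds for every $n$, so $x$ is the minimal path. Hence $\pi'$ is almost one-to-one, which is (b). It follows that two points in the same fibre are proximal. So continuous eigenfunctions are constant on the fibres, and $E(X',T')=\Gamma$.

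Suppose that $\Gamma=p^{-1}\ZZ$. By (W3), both $pD_n$ and $pD_n+p$ are return times to the bottom level of the tower $o_n$. The diameter of this level tends to zero. So if $\gamma\in E(X',T')$, both $\gamma pD_n$ and $\gamma(pD_n+p)$ tend to $0$ modulo $1$. Hence $\gamma p\in\ZZ$, and again $E(X',T')=\Gamma$.

\subsubsection{The measure theoretical isomorphisms}
Fix $i$ and consider $n$ with $i\in I_n$. If $y\in S_i^tF_j$ with $j\in J_{n,i}$ and $0\le t<H_j$, let $\alpha_n(y)$ be the path of position $t$ from the root to the vertex $j$. The map $\alpha_n$ is defined outside a set of measure less than $\varepsilon_n$.

Let $y\in F_{j'}$ with $j'\in J_{n+1,i}$, and let $0\le t<H_{j'}$. Suppose that $t\in[t_0,t_0+H_j)$ for a copied interval $[t_0,t_0+H_j]$ with label $j$. Suppose also that $S_i^ty$ and $S_i^ty_{j'}$ lie in the same atom of the partition used at stage $n+1$. Then $S_i^ty\in S_i^{t-t_0}F_j$. By (W4), $\alpha_{n+1}(S_i^ty)$ extends $\alpha_n(S_i^ty)$.

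By \eqref{eq:copied} and Lemma \ref{lemm:towers}(1),(3), it follows that $\alpha_n$ and $\alpha_{n+1}$ are both defined, and the second extends the first, outside a set of measure at most $4\delta_n+2\varepsilon_{n+1}$. These bounds are summable. By the Borel-Cantelli lemma, for almost every $y$ the paths $\alpha_n(y)$ with $n$ large are the initial segments of an infinite path $\alpha(y)\in X'$.

For almost every $y$ and all large $n$, the point $y$ is not in the top level of its tower. Then $\alpha_n(S_iy)$ is the successor of $\alpha_n(y)$. Hence $\alpha\circ S_i=T'\circ\alpha$ almost everywhere.

By Lemma \ref{lemm:towers}(3), outside a set of measure $2\varepsilon_n$, a point $y$ lies in a level $S_i^tF_j$ and in the same atom of $\cQ_{i,n}$ as $S_i^ty_j$. So for almost every $y$, the path $\alpha(y)$ determines the atom of $\cQ_{i,n}$ containing $y$ for all large $n$. Thus $\alpha$ is injective on a set of full measure. It is an isomorphism from $Y_i$ onto $(X',\mu',T')$, where $\mu'=\alpha_*\nu_i$.

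It remains to identify $\mu'$. Let $\beta_n(a)$ be the $\mu'$-measure of the tower $a\in\cA_n$. At a fixed level $m$, the measure of $X$ corresponding to $\mu'$ has the vector
$$P_{m,m_n}C_n\mu'_n=\sum_{a\in\cA_n}\beta_n(a)\,P_{m,m_n}\frac{c_a}{|c_a|}$$
for all large $n$. The total weight of $J_{n,i}$ tends to $1$. By \eqref{eq:content}, the right side tends to $\mu_{i,m}$. So $\mu'$ corresponds to $\mu_i$, and the theorem is proved. \qed

\subsection{Proof of the corollaries}
The ``only if'' parts follow from the lower bound in Theorem \ref{theo:main}, from the definition of a Toeplitz system, and from the fact that $\Theta$ embeds $\Gamma$ in a group of rational rank at most $d$.

We also use the following fact. Let $K\subseteq\RR$ be a dense subgroup containing $1$, of finite rational rank $k$. By Elliott's theorem \cite{El}, its positive cone is an increasing union of monoids, each generated by at most $k$ rationally independent elements. By \cite{HPS}, $K$ is then the dimension group of a uniquely ergodic minimal Cantor system of topological rank at most $k$.

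\begin{proof}[Proof of Corollary \ref{coro:JK}]
Apply Theorem \ref{theo:main} with $K(X,T)=\ZZ+\sqrt2\,\ZZ$ and $\Gamma=\ZZ$. The resulting system is uniquely ergodic and has topological rank at most $r+2$. It has no nontrivial continuous eigenvalue, so it is topologically weakly mixing. It is a subshift by \cite{DM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:toeplitz}]
Write the odometer as $\Omega_\Gamma$ with $\Gamma=\bigcup_mp_m^{-1}\ZZ$. We may assume that the numbers $q_m=p_m/p_{m-1}$ are integers larger than $k$ with $\sum_m1/q_m<\infty$.

Consider the diagram with $k$ vertices per level and $h_m=(p_m,\dots,p_m)$, whose incidence matrices have $q_m-k+1$ on the diagonal and $1$ elsewhere. The normalized matrices $P_{m,m'}\,p_m/p_{m'}$ converge, as $m'\to\infty$, to invertible matrices. Hence there are exactly $k$ ergodic measures.

Let $\Theta(1/p_m)$ be the class of $(1,\dots,1)$ at level $m$. This vector generates a direct summand at each level, so $\Gamma$ is admissible. Give the diagram a proper order and apply Theorem \ref{theo:main} with $d\le k$.

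For the last assertion take $k=1$, and for $Y_1$ the ergodic rotation with the given eigenvalues. It has rank one by \cite{dJ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:pairs}]
Take $K(X,T)=\Gamma$ if $\Gamma$ is dense in $\RR$, and $K(X,T)=\Gamma+\sqrt2\,\ZZ$ otherwise. Then $\Gamma$ is admissible and $d<\infty$. If $\Lambda/\ZZ$ is infinite, let $Y=\Omega_\Lambda$. If $\Lambda=p^{-1}\ZZ$, let $Y$ be the tower of constant height $p$ over Chacon's transformation. In both cases $Y$ has rank one and $E(Y)=\Lambda$. Apply Theorem \ref{theo:main}.
\end{proof}

\section{Examples}

\subsection{Example 1: A Toeplitz subshift of rank two with an irrational eigenvalue}
Let $Y$ be the product of the dyadic odometer and an irrational rotation. It has rank one \cite{dJ}. Apply Theorem \ref{theo:main} with $(X,T)$ the dyadic odometer and $\Gamma=\ZZ[1/2]$. We get a strictly ergodic Toeplitz subshift of topological rank two that is strongly orbit equivalent to the odometer and measurably isomorphic to $Y$.

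By \cite{BDM}, diagrams of finite rank with equal heights have only rational eigenvalues. So this subshift is not even measurably isomorphic to a system given by such a diagram. Finite topological rank and finite Toeplitz rank in the sense of \cite{FKY} therefore define different classes of measure preserving systems.

\subsection{Example 2: Two extra vertices are needed}

\begin{theo}\label{theo:sharp}
For every $r\ge1$ there is a mixing system of rank $r$ that is not isomorphic to any minimal Cantor system of topological rank at most $r+1$, with any of its ergodic measures.
\end{theo}

\begin{proof}
Let $(Y,\nu,S)$ be the following staircase transformation. Start with a tower $\cT_1$ of height $H_1=10$. To obtain $\cT_{n+1}$, cut $\cT_n$ into $q_n=2^n$ subtowers, add $i$ new levels above subtower $i$ for $0\le i<q_n$, and stack them. Subtower $i$ starts at level
$$t_{n,i}=iH_n+i(i-1)/2 .$$
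We have $H_n>q_n^2$ and $q_n^2/H_n\to0$, and the total measure is finite. Such a staircase is mixing \cite{Ad}. For a mixing transformation, $\rk(S^r)=r\rk(S)$ \cite{Ki}. So $S^r$ is mixing of rank $r$.

\smallskip
\emph{An alignment estimate.} For $e\ge1$ and $i+e<q_n$,
\begin{equation}\label{eq:sidon}
t_{n,i+e}-t_{n,i}=eH_n+ei+e(e-1)/2 .
\end{equation}
Since $H_n>q_n^2$, this difference determines $e$ and $i$.

Write $y\sim_ny'$ if $y$ and $y'$ lie in the same level of $\cT_n$. Follow two orbits for $M$ steps. There are at most $2(M/H_{n+1}+2)$ maximal time intervals during which each orbit stays in a single passage through $\cT_{n+1}$. On each of them the offset between the two levels is constant. If it is not zero, \eqref{eq:sidon} shows that $\sim_n$ holds at most $H_n$ times on the interval. So $\sim_n$ holds without $\sim_{n+1}$ at most $2M/q_n+4H_n$ times. Summing over $n_0\le n\le N$,
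\begin{equation}\label{eq:align}
\#\{0\le t<M;\ S^ty\sim_{n_0}S^ty',\ S^ty\not\sim_{N+1}S^ty'\}\le2^{2-n_0}M+8H_N .
\end{equation}

\emph{Return times in a model.} Suppose that $T=S^r$ has a model with at most $r+1$ vertices per level. Pass to a subsequence of levels along which the number of towers is constant, the measure of each tower converges, and the order of the heights is constant. At least $r$ towers have a positive limit, since $T$ has rank $r$. Call these towers \emph{large}. At most one tower is not large. Let $s$ be its height, or any of the heights if all towers are large. Then $s\to\infty$.

Consider the large tower of least height $h$. Its measure is at least some fixed $\delta>0$. For $y$ in this tower, let $k(y)$ be the first return time to the base of the bottom point of its column. By Kac's lemma, $k(y)\le2h/\delta$ on a set of columns of measure at least $\delta/2$. On this set, $k(y)$ is a multiple of $s$ plus a sum of at most $2/\delta$ heights of large towers. So $rk(y)$ lies in one of at most $C_1$ residue classes modulo $s$, where $C_1$ depends only on $r$ and $\delta$.

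Fix $n_0$ with $\nu(Y\setminus\cT_{n_0})<\delta/8$ and $2^{2-n_0}r<\delta/32$. The map $y\mapsto T^{k(y)}y$ preserves the measure and each level of the chosen tower. The levels of the model approximate those of $\cT_{n_0}$. So, far along the subsequence, the points with $k(y)\le2h/\delta$ and $y\sim_{n_0}S^{rk(y)}y$ have measure at least $\delta/4$.

Let $N$ be the largest integer with $H_N\le\delta h/100$. Apply \eqref{eq:align} to each column, with $M=rh$. Its right side is less than $\delta h/8$. Hence, on a set $B$ of measure at least $\delta/8$, we have $y\sim_{N+1}S^{rk(y)}y$, where $rk(y)$ lies in one of our residue classes and
$$0<rk(y)\le C_2H_{N+1},\qquad C_2=\lceil200r/\delta^2\rceil .$$

\emph{Conclusion.} Let $q=q_{N+1}$. Suppose that $y\in B$ lies in subtower $i$ of $\cT_{N+1}$, with $i<q-C_2$. Then $rk(y)=t_{N+1,i+e}-t_{N+1,i}$ for some $1\le e\le C_2$. By \eqref{eq:sidon}, for fixed $e$ this number lies in a given residue class modulo $s$ for at most $1+eq/s$ values of $i$. Each subtower has measure at most $1/q$. Therefore
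$$\nu(B)\le\frac{C_2+C_1C_2(1+C_2q/s)}{q} .$$
Both $q$ and $s$ tend to infinity along the subsequence, so the right side tends to zero. This contradicts $\nu(B)\ge\delta/8$.
\end{proof}

\end{document}
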